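\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath}

\title[The matrix interpolation between max operations]{A short proof of the matrix interpolation between classical and free max operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Rot}{\mathcal{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\maxN}{\operatorname{max}_N}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Span}{\operatorname{span}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\subjclass[2020]{60B20, 46L54, 60G70}
\keywords{Random matrices, free extreme values, spectral order, Poisson process}

\begin{document}

\begin{abstract}
Benaych-Georges and Cabanal-Duvillard built random matrices which realize the Ben Arous--Voiculescu correspondence between classical and free maxima. We give a short proof of their results, for an arbitrary law on the real line, by writing the eigenvalues as a fixed monotone function of the first points of a Poisson process. The convergence which defines the model is obtained in total variation, with an explicit rate.
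\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many chapters of classical probability have a counterpart in free probability, and since the work of Ben Arous and Voiculescu \cite{BAV}, extreme value theory is one of them. If two variables have distribution functions $F$ and $G$, their maximum has distribution function $FG$ when they are independent, and $(F+G-1)^+$ when they are free. The map
$$\Lambda^\vee:F\longmapsto(1+\log F)^+$$
turns the first operation into the second.

Benaych-Georges and Cabanal-Duvillard \cite{BGCD} showed that this map factors through random matrices. To a probability measure $\mu$ on $\R$ they attach a law $\Lambda_N^\vee(\mu)$ on the $N\times N$ Hermitian matrices, with three properties:
\begin{itemize}
\item[a)] it is the unitarily invariant limit law of certain suprema of independent matrices, and its eigenvalues have an explicit density if $\mu$ has no atom;
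\item[b)] $\Lambda_N^\vee$ transforms the maximum of independent real variables into the supremum of independent matrices;
\item[c)] the empirical spectral law converges almost surely to $\Lambda^\vee(\mu)$ as $N\to\infty$.
\end{itemize}

Their proof, the only complete one that we know, starts from the density of order statistics. As this density requires $\mu$ to have no atom, the general case is reached through a smoothing lemma, $L^\infty$ couplings, a Cauchy sequence argument and a tightness argument. For c), a Laplace transform is expressed by incomplete Gamma integrals and estimated, with three cases according to the sign of $1+\log F_\mu(t)$.

We start instead from a formula for the eigenvalues which is valid for every $\mu$. They are the quantiles of $\mu$ at the levels $e^{-T_1},\ldots,e^{-T_N}$, where $T_1<T_2<\cdots$ is a Poisson process of rate $N$. Thus the number of eigenvalues above $t$ is
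\begin{equation}\label{idea}
\min(N,C(t)),\quad\text{where $C(t)$ is Poisson with mean $-N\log F_\mu(t)$.}
\end{equation}
The convergence in a) is then the birthday problem, and the density is a change of variables. Property b) is the additivity of Poisson laws, and c) is their law of large numbers. The logarithm in $\Lambda^\vee$ comes from the mean in \eqref{idea}, and the positive part from the truncation at $N$. At no point is $\mu$ approximated or the density used, and no result of \cite{BGCD} is assumed.

The tools are classical, and our contribution is to base the whole proof on them. The description of upper order statistics by a Poisson process with tail intensity $-\log F$ is a staple of extreme value theory \cite{Res}, as is their approximation in total variation \cite{Rei}. For the Poisson embedding of the birthday problem, see \cite{Ho}. On the free side, maxima are related to free Poisson processes in \cite[Section 5]{BAV} and in \cite{BAK}, where the same intensity occurs. Grela and Nowak \cite{GN} recover the relation between classical and free extreme laws from averaged distribution functions of order statistics. Lastly, spans of Gaussian vectors, which we use to pass from matrices to eigenvalues, appear in \cite[Remark 5.3]{BAV} and \cite[Section 4.2]{BGCD}.

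Section \ref{sec:max} recalls the three maximum operations. The model and the theorems are stated in Section \ref{sec:model}, and all proofs are gathered in Section \ref{sec:proofs}.

\section{The maximum operations}\label{sec:max}

\subsection{For classical and free variables}
Let $F_\mu(t)=\mu((-\infty,t])$ be the distribution function of a probability measure $\mu$ on $\R$. For $k\geq1$, we write $\mu^{1/k}$ for the law with distribution function $F_\mu^{1/k}$, so that the maximum of $k$ independent variables of law $\mu^{1/k}$ has law $\mu$. We write $\Lambda^\vee(\mu)$ for the law with distribution function $(1+\log F_\mu)^+$, where $y^+=\max(0,y)$ and $\log0=-\infty$. This definition is all that we need from the free theory.

\subsection{For Hermitian matrices}
An $N\times N$ Hermitian matrix $A$ is determined by the subspaces
$$V_A(t)=\bigoplus_{\lambda>t}\ker(A-\lambda I),\qquad t\in\R.$$
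The supremum $A\vee B$ for Olson's spectral order \cite{Ol} is the Hermitian matrix defined by
\begin{equation}\label{sup}
V_{A\vee B}(t)=V_A(t)+V_B(t),\qquad t\in\R.
\end{equation}

{\bf Notations.} For a list $x$ of at least $N$ real numbers, $\maxN(x)\in\R^N$ consists of its $N$ largest entries, with multiplicity, in nonincreasing order. For a random vector $x\in\R^N$, we denote by $\Rot(x)$ the law of $U\diag(x)U^*$, where $U$ is a Haar unitary matrix independent of $x$. This law is invariant under unitary conjugation, and is unchanged if the entries of $x$ are permuted.

The following version of \cite[Proposition 2.2]{BGCD} reduces everything to eigenvalues.

\begin{prop}\label{prop}
Let $x^1,\ldots,x^k$ be independent random vectors in $\R^N$, and let $A_1,\ldots,A_k$ be independent matrices with laws $\Rot(x^1),\ldots,\Rot(x^k)$. Then $A_1\vee\cdots\vee A_k$ has law $\Rot(\maxN(x^1,\ldots,x^k))$.
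\end{prop}

\section{The matrix model}\label{sec:model}

Let $\mu$ be any probability measure on $\R$. For $t\in\R$ and $s>0$, put
$$h_\mu(t)=-\log F_\mu(t)\in[0,\infty],\qquad q_\mu(s)=\min\{t\in\R\,;\,F_\mu(t)\geq e^{-s}\}.$$
The function $q_\mu$ is real-valued and nonincreasing. Let $T_1<T_2<\cdots$ be the points of a Poisson process of rate $N$ on $(0,\infty)$, and define
\begin{equation}\label{model}
\lambda_i^\mu=q_\mu(T_i)\quad(i\geq1),\qquad\qquad\Lambda_N^\vee(\mu)=\Rot(\lambda_1^\mu,\ldots,\lambda_N^\mu).
\end{equation}
The law $\Lambda_N^\vee(\mu)$ is unitarily invariant, with ranked eigenvalues $\lambda_1^\mu\geq\cdots\geq\lambda_N^\mu$.

The next statement is \cite[Theorem 3.1]{BGCD}, with a rate added. Its first part shows that \eqref{model} is the law which is defined there as a weak limit.

\begin{thm}\label{thm1}
Let $\mu,\nu$ be probability measures on $\R$, and let $N\geq1$.
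\begin{itemize}
\item[(i)] Let $M_1,\ldots,M_k$ be independent matrices of law $\Rot(X_1,\ldots,X_N)$, where the $X_i$ are independent with law $\mu^{1/k}$. For every Borel set $S$ of Hermitian matrices,
$$\bigl|\P(M_1\vee\cdots\vee M_k\in S)-\Lambda_N^\vee(\mu)(S)\bigr|\leq\frac{N-1}{2k}.$$
In particular, the law of $M_1\vee\cdots\vee M_k$ tends to $\Lambda_N^\vee(\mu)$ as $k\to\infty$.
\item[(ii)] If $\mu$ has no atom, the ranked eigenvalues under $\Lambda_N^\vee(\mu)$ have density
$$f(t_1,\ldots,t_N)=N^N1_{t_1\geq\cdots\geq t_N}\prod_{i=1}^N\frac{F_\mu(t_N)}{F_\mu(t_i)}$$
with respect to $\mu^{\otimes N}$, where $f=0$ if some $F_\mu(t_i)$ vanishes.
\item[(iii)] If $A,B$ are independent with laws $\Lambda_N^\vee(\mu),\Lambda_N^\vee(\nu)$, then $A\vee B$ has law $\Lambda_N^\vee(\rho)$, where $F_\rho=F_\mu F_\nu$.
\end{itemize}
\end{thm}

A law $L$ on Hermitian matrices (or on $\R$) is \emph{max-infinitely divisible} if, for each $p\geq1$, it is the law of the supremum of $p$ independent copies of some random matrix. It is \emph{max-stable} if that matrix can be taken of the form $a_pH+b_pI$, with $a_p>0$, $b_p\in\R$ and $H$ of law $L$.

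\begin{cor}[{\cite[Corollary 3.2]{BGCD}}]\label{cor}
The law $\Lambda_N^\vee(\mu)$ is always max-infinitely divisible, and it is max-stable whenever $\mu$ is.
\end{cor}

We now let the dimension grow. Nothing is assumed about the dependence between matrices of different sizes.

\begin{thm}[{\cite[Theorem 3.3]{BGCD}}]\label{thm2}
Let $\mu$ be a probability measure on $\R$. On a common probability space, take for each $N\geq1$ a matrix of law $\Lambda_N^\vee(\mu)$, and let $\hat\mu_N$ be the uniform measure on its eigenvalues, counted with multiplicity. Almost surely, $\hat\mu_N$ converges weakly to $\Lambda^\vee(\mu)$ as $N\to\infty$.
\end{thm}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary facts}
We use three textbook properties of a Poisson process of rate $r$ on $(0,\infty)$; see \cite[Sections 2.1, 4.1 and 5.1]{Ki}.
\begin{itemize}
\item[(P1)] The numbers of points in disjoint bounded intervals are independent Poisson variables, with means $r$ times the lengths.
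\item[(P2)] The first point and the successive gaps are independent exponential variables of rate $r$.
\item[(P3)] If the points receive uniform colours in $\{1,\ldots,m\}$, independently of one another and of the process, then the colour classes are independent Poisson processes of rate $r/m$.
\end{itemize}

By the definition of $q_\mu$, we have $q_\mu(s)\leq t$ if and only if $F_\mu(t)\geq e^{-s}$. In other words,
$$q_\mu(s)>t\iff s<h_\mu(t).$$
This has two consequences. First, if $\tau$ is exponential of rate $1/k$, then $\P(q_\mu(\tau)\leq t)=e^{-h_\mu(t)/k}$, that is,
\begin{equation}\label{quantile}
q_\mu(\tau)\text{ has law }\mu^{1/k}.
\end{equation}
Second, if $C_\mu(t)$ denotes the number of points $T_j$ in $(0,h_\mu(t))$, then for all $i\geq1$,
\begin{equation}\label{count}
\lambda_i^\mu>t\iff C_\mu(t)\geq i.
\end{equation}
Hence exactly $\min(N,C_\mu(t))$ of the numbers $\lambda_1^\mu,\ldots,\lambda_N^\mu$ exceed $t$. The variable $C_\mu(t)$ is Poisson with mean $Nh_\mu(t)$ if $h_\mu(t)<\infty$, and is infinite otherwise. This is \eqref{idea}.

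\subsection{Proof of Proposition \ref{prop}}
We may take $A_l=U_l\diag(x^l)U_l^*$, with all the Haar matrices $U_l$ and vectors $x^l$ independent. By conditioning, we may then suppose that $(x^1,\ldots,x^k)=(x_1,\ldots,x_{kN})$ is deterministic.

Let $g_1,\ldots,g_{kN}$ be independent standard Gaussian vectors in $\C^N$. Any $N$ of them, taken in a prescribed order, almost surely form a basis. The Gram--Schmidt procedure turns this basis into the columns of a Haar unitary matrix, because it commutes with unitary maps, and these preserve the Gaussian law.

For $J\subset\{1,\ldots,kN\}$ with at least $N$ elements, choose distinct $j_1,\ldots,j_N\in J$ such that $(x_{j_1},\ldots,x_{j_N})=\maxN(x_j\,;\,j\in J)$. Let $W_J$ be the Gram--Schmidt matrix of $g_{j_1},\ldots,g_{j_N}$, and put
$$H_J=W_J\diag(x_{j_1},\ldots,x_{j_N})W_J^*.$$
Then $H_J$ has law $\Rot(\maxN(x_j\,;\,j\in J))$, and for all $t$,
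$$V_{H_J}(t)=\Span\{g_j\,;\,j\in J,\ x_j>t\}.$$
Indeed, if $p$ indices $j\in J$ satisfy $x_j>t$, both sides equal $\Span\{g_{j_1},\ldots,g_{j_p}\}$ when $p<N$, and $\C^N$ when $p\geq N$. By \eqref{sup}, it follows that $H_J\vee H_{J'}=H_{J\cup J'}$.

If $J_1,\ldots,J_k$ are the consecutive blocks of $N$ indices, the matrices $H_{J_l}$ are independent with laws $\Rot(x^l)$. Their supremum is $H_{\{1,\ldots,kN\}}$, which has the announced law.\qed

\subsection{Proof of Theorem \ref{thm1}}
(i) Colour the points $T_i$ as in (P3), with $kN$ colours, and let $\tau_j$ be the first point of colour $j$. The $\tau_j$ are independent exponential variables of rate $1/k$. By \eqref{quantile}, the $q_\mu(\tau_j)$ are independent with law $\mu^{1/k}$. So by Proposition \ref{prop}, the matrix $M_1\vee\cdots\vee M_k$ has law $\Rot(y)$, where
$$y=\maxN\bigl(q_\mu(\tau_1),\ldots,q_\mu(\tau_{kN})\bigr).$$
If $T_1,\ldots,T_N$ have distinct colours, they are the $N$ smallest of the $\tau_j$. Since $q_\mu$ is nonincreasing, we then have $y=(\lambda_1^\mu,\ldots,\lambda_N^\mu)$. Therefore
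$$\P\bigl(y\neq(\lambda_1^\mu,\ldots,\lambda_N^\mu)\bigr)\leq\binom N2\frac1{kN}=\frac{N-1}{2k}.$$
Conjugating the two diagonal matrices by the same independent Haar unitary gives (i).

\medskip
(ii) By (P2), the vector $(T_1,\ldots,T_N)$ has Lebesgue density $N^Ne^{-Ns_N}1_{s_1\leq\cdots\leq s_N}$ on $(0,\infty)^N$. With respect to $\gamma^{\otimes N}$, where $\gamma$ is the exponential law of rate $1$, its density is thus
$$N^N1_{s_1\leq\cdots\leq s_N}\prod_{i=1}^N\frac{e^{-s_N}}{e^{-s_i}}.$$
As $F_\mu$ is continuous, $F_\mu(q_\mu(s))=e^{-s}$; in particular $q_\mu$ is strictly decreasing. So this density equals $f(q_\mu(s_1),\ldots,q_\mu(s_N))$. By \eqref{quantile} with $k=1$, the map $q_\mu$ sends $\gamma$ to $\mu$. Hence, for every bounded Borel function $\varphi$,
$$\E\,\varphi(\lambda_1^\mu,\ldots,\lambda_N^\mu)=\int(\varphi f)\bigl(q_\mu(s_1),\ldots,q_\mu(s_N)\bigr)\ud\gamma^{\otimes N}(s)=\int\varphi f\ud\mu^{\otimes N}.$$

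\medskip
(iii) Build $\lambda^\mu$, $\lambda^\nu$ and $\lambda^\rho$ from independent Poisson processes. Since $h_\rho=h_\mu+h_\nu$, the processes $C_\mu+C_\nu$ and $C_\rho$ have the same finite-dimensional laws. Indeed, both are infinite where $h_\rho=\infty$. Along any decreasing sequence $+\infty=u_0>u_1>\cdots>u_m$ with $h_\rho(u_m)<\infty$, both have by (P1) independent Poisson increments with means $N(h_\rho(u_j)-h_\rho(u_{j-1}))$, all functions being set to $0$ at $+\infty$.

Let $z=\maxN(\lambda_1^\mu,\ldots,\lambda_N^\mu,\lambda_1^\nu,\ldots,\lambda_N^\nu)$. For $i\leq N$, we get from \eqref{count}
$$z_i>t\iff\min(N,C_\mu(t))+\min(N,C_\nu(t))\geq i\iff C_\mu(t)+C_\nu(t)\geq i.$$
Consequently, for all real $t_1,\ldots,t_N$,
$$\P(\forall i\leq N,\ z_i>t_i)=\P(\forall i\leq N,\ C_\rho(t_i)\geq i)=\P(\forall i\leq N,\ \lambda_i^\rho>t_i).$$
So $z$ has the law of $(\lambda_1^\rho,\ldots,\lambda_N^\rho)$. By Proposition \ref{prop}, the law of $A\vee B$ is $\Rot(z)=\Lambda_N^\vee(\rho)$.\qed

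\subsection{Proof of Corollary \ref{cor}}
By Theorem \ref{thm1}(iii), the supremum of $p$ independent matrices of law $\Lambda_N^\vee(\mu^{1/p})$ has law $\Lambda_N^\vee(\mu)$. If $\mu$ is max-stable, then $\mu^{1/p}$ is the image of $\mu$ by a map $t\mapsto a_pt+b_p$ with $a_p>0$, so that $q_{\mu^{1/p}}=a_pq_\mu+b_p$. By \eqref{model}, $\Lambda_N^\vee(\mu^{1/p})$ is then the image of $\Lambda_N^\vee(\mu)$ by $H\mapsto a_pH+b_pI$.\qed

\subsection{Proof of Theorem \ref{thm2}}
Fix $t\in\R$ and write $h=h_\mu(t)$. Then $F_{\Lambda^\vee(\mu)}(t)=(1-h)^+$, while by \eqref{count}, $F_{\hat\mu_N}(t)$ has the law of $(1-C_\mu(t)/N)^+$. If $h=\infty$, both vanish. Otherwise $C_\mu(t)$ is Poisson with mean $Nh$, so its fourth central moment is $Nh+3N^2h^2$. As $y\mapsto y^+$ is $1$-Lipschitz,
$$\E\sum_{N\geq1}\bigl(F_{\hat\mu_N}(t)-F_{\Lambda^\vee(\mu)}(t)\bigr)^4\leq\sum_{N\geq1}\frac{Nh+3N^2h^2}{N^4}<\infty.$$
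The random series is therefore almost surely finite, and its terms tend to $0$. Thus, almost surely, $F_{\hat\mu_N}(t)\to F_{\Lambda^\vee(\mu)}(t)$ for every rational $t$, which implies weak convergence.\qed

\end{document}
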